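\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\E}{\mathcal E}
\newcommand{\bE}{\breve{\mathcal E}}
\newcommand{\capi}{\operatorname{cap}_*}

\begin{document}

\title[Escape of mass in minimum energy problems]{Escape of mass in minimum energy problems\\ with external fields on locally compact spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2010]{Primary 31C15}
\keywords{Gauss variational problem, external fields, perfect kernels, inner capacity, inner balayage}

\begin{abstract}
We give short proofs of N.~Zorii's theorems on the inner Gauss variational problem for a perfect kernel on a locally compact space. The main point is to show that a minimizing sequence on a set $A$ of finite inner capacity loses no mass. Earlier proofs do this by constructing capacitary measures on the tails of $A$ and showing that they tend strongly to zero. We use instead an elementary inequality: if unit measures on $A$ lose mass $m$ in a vague limit, then they lose energy at least $m^2/\capi(A)$. A strongly convergent sequence loses no energy, and existence follows. We also prove the characterizations of the minimizer, its continuity under exhaustion, and the solvability criterion in terms of balayage, all under the original hypotheses.
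\end{abstract}

\maketitle

\section{Statement of the problem. Main results}\label{sec-intro}

The problem of distributing a unit charge over a conductor so as to minimize its energy in a given external field goes back to Gauss. Ohtsuka \cite{O} studied it for function kernels on locally compact spaces, and pointed out the difficulty of the existence question for noncompact conductors. Zorii \cite{Z} answered this question for perfect kernels and a wide class of sets and fields. Our aim is to obtain her results by a more elementary argument.

We keep the notation of \cite{Z}. Let $X$ be a locally compact Hausdorff space, and let $\mathfrak M^+$ be the cone of positive Radon measures on $X$. It carries the \emph{vague} topology, whose test functions form the space $C_0(X)$ of continuous functions with compact support. For a space $Y$, let $\Phi(Y)$ be the class of lower semicontinuous (l.s.c.) functions $Y\to(-\infty,\infty]$, required to be nonnegative if $Y$ is noncompact. All such functions are bounded below. A \emph{kernel} is a symmetric $\kappa\in\Phi(X\times X)$. The \emph{potential} and the \emph{energy} of a measure $\mu$ are
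\[
U^\mu(x):=\int\kappa(x,y)\,d\mu(y),\qquad I(\mu):=\int\kappa\,d(\mu\otimes\mu).
\]
We assume throughout:
\begin{itemize}
\item[$(H_1)$] $\kappa$ is \emph{perfect} in the sense of Fuglede \cite{F1}.
\end{itemize}
This means two things. First, $\kappa$ is strictly positive definite, so the signed measures of finite energy form a pre-Hilbert space $\E$ with $\langle\mu,\nu\rangle:=\int\kappa\,d(\mu\otimes\nu)$ and $\|\mu\|^2=I(\mu)$. Second, the cone $\E^+:=\E\cap\mathfrak M^+$ is complete in the norm (\emph{strong}) topology, and strong convergence in $\E^+$ implies vague convergence.

For $A\subset X$, let $\E^+(A)$ consist of the $\mu\in\E^+$ \emph{concentrated on} $A$, that is, those for which $X\setminus A$ is locally $\mu$-negligible. Let $\bE^+(A)$ be the subset where $\mu(X)=1$. The \emph{inner capacity} of $A$ is defined by
\begin{equation}\label{cap}
\capi(A):=1/w(A),\qquad w(A):=\inf_{\mu\in\bE^+(A)}I(\mu),
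\end{equation}
where $\inf\varnothing=1/0=\infty$ and $1/\infty=0$. A relation holds \emph{nearly everywhere} (n.e.) on $A$ if the points of $A$ at which it fails form a set of inner capacity zero.

\subsection{Statement of the problem}
Our second standing assumption concerns the external field $f$:
\begin{itemize}
\item[$(H_2)$] $f=\psi+U^\vartheta$ with $\psi\in\Phi(X)$ and $\vartheta\in\E$.
\end{itemize}
Call $\mu$ \emph{admissible}, and write $\mu\in\bE^+_f(A)$, if $\mu\in\bE^+(A)$ and $f$ is $\mu$-integrable. The admissible measures form a convex set. Put $U^\mu_f:=U^\mu+f$ and
\begin{equation}\label{If}
I_f(\mu):=I(\mu)+2\int f\,d\mu=\|\mu+\vartheta\|^2-\|\vartheta\|^2+2\int\psi\,d\mu.
\end{equation}
Let $w_f(A)$ be the infimum of $I_f$ over $\bE^+_f(A)$. By \eqref{If}, $w_f(A)>-\infty$. As in \cite{Z}, we always suppose that $w_f(A)<\infty$, that is, that an admissible measure exists. In particular, $\capi(A)>0$.

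\begin{problem}\label{pr}
Find $\lambda_{A,f}\in\bE^+_f(A)$ such that $I_f(\lambda_{A,f})=w_f(A)$.
\end{problem}

If a solution $\lambda=\lambda_{A,f}$ exists, its \emph{equilibrium constant} is
\begin{equation}\label{c}
c_{A,f}:=\int U_f^\lambda\,d\lambda=w_f(A)-\int f\,d\lambda=\frac{w_f(A)+\|\lambda\|^2}{2}.
\end{equation}

\subsection{Main results}
The following further hypotheses are imposed only where stated.
\begin{itemize}
\item[$(H_3)$] $\E^+(A)$ is strongly closed in $\E^+$.
\item[$(H_4)$] $\kappa$ satisfies \emph{Frostman's principle} and the \emph{domination principle}. That is, for $\mu,\nu\in\E^+$, the inequality $U^\mu\leqslant1$ on the support of $\mu$ extends to all of $X$, and so does the inequality $U^\mu\leqslant U^\nu$ $\mu$-a.e.
\item[$(H_2')$] $f=-U^\zeta$ with $\zeta\in\E^+$ and $\zeta(X)\leqslant1$.
\end{itemize}

The principal result is the existence theorem \cite[Theorem~1.2]{Z}.

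\begin{theorem}\label{th1}
If $(H_1)$--$(H_3)$ hold and $\capi(A)<\infty$, then Problem~\ref{pr} has exactly one solution. An admissible measure $\mu$ is this solution if and only if it satisfies either one of the inequalities\footnote{The constants on the right are computed from $\mu$ itself, as specified in \cite[Theorem~3.6]{Z}.}
\begin{align}
U_f^\mu&\geqslant\int U_f^\mu\,d\mu\quad\text{n.e.\ on }A,\label{ch1}\\
U_f^\mu&\leqslant w_f(A)-\int f\,d\mu\quad\mu\text{-a.e.}\label{ch2}
\end{align}
In that case both constants equal $c_{A,f}$, and $U^\mu_f=c_{A,f}$ $\mu$-a.e.
\end{theorem}

We also prove the other two general theorems of that paper, \cite[Theorems~1.4 and~1.5]{Z}. The notation $K\uparrow A$ refers to the net of compact subsets of $A$, ordered by inclusion.

\begin{theorem}\label{th2}
Under $(H_1)$ and $(H_2)$, suppose that $\lambda_{A,f}$ exists. Then $\lambda_{K,f}$ exists for all sufficiently large compact $K\subset A$. As $K\uparrow A$, we have $\lambda_{K,f}\to\lambda_{A,f}$ strongly and vaguely, and $c_{K,f}\to c_{A,f}$.
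\end{theorem}

The \emph{inner capacitary measure} $\gamma_A$ is the measure of least norm among all $\nu\in\E^+$ with $U^\nu\geqslant1$ n.e.\ on $A$. Under $(H_3)$, the \emph{inner balayage} $\zeta^A$ is the point of $\E^+(A)$ nearest to $\zeta$ (cf.\ \cite[Sections~2.4, 2.5]{Z}). The properties of these measures that we need are proved in Section~\ref{sec-lem}.

\begin{theorem}\label{th3}
Under $(H_1)$, $(H_2')$, $(H_3)$ and $(H_4)$, Problem~\ref{pr} is solvable if and only if $\capi(A)<\infty$ or $\zeta^A(X)=1$. When it is solvable,
\[
c_{A,f}=\eta:=\frac{1-\zeta^A(X)}{\capi(A)}\in[0,\infty),\qquad
\lambda_{A,f}=\begin{cases}\zeta^A+\eta\gamma_A&\text{if }\capi(A)<\infty,\\ \zeta^A&\text{if }\capi(A)=\infty,\end{cases}
\]
and $c_{K,f}\downarrow c_{A,f}$ as $K\uparrow A$. Moreover, with
\[
\Lambda:=\{\mu\in\E^+:\ U^\mu_f\geqslant\eta\text{ n.e.\ on }A\},
\]
each of the following properties holds for $\lambda_{A,f}$ and for no other measure:
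\begin{itemize}
\item[\rm(i)] it belongs to $\Lambda$ and has the least norm there;
\item[\rm(ii)] it belongs to $\Lambda$ and has the least potential there, at every point of $X$;
\item[\rm(iii)] it belongs to $\E^+(A)$, and its weighted potential equals $\eta$ n.e.\ on $A$.
\end{itemize}
Finally, $\lambda_{A,f}$ has the least total mass in $\Lambda$.
\end{theorem}

Two of these assertions go slightly beyond \cite{Z}. There, $c_{K,f}\to c_{A,f}$ is proved only for $\psi=0$ (for Riesz kernels this restriction is removed in \cite{ZR}), and the assertion on total mass requires $X$ to be $\sigma$-compact. The applications in \cite{Z} to quasicompact sets and Riesz kernels are deduced from these theorems, and we do not repeat them.

\subsection{Comparison with earlier proofs}
A minimizing sequence is strongly Cauchy by the parallelogram identity, as in Cartan \cite{Ca} and Fuglede \cite{F1}. The difficulty in Theorem~\ref{th1} is to show that its limit still has mass~$1$.

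In \cite[Section~4.2]{Z}, and earlier for closed sets in \cite[Theorem~3.1]{Zc}, this is done by estimating the tails $A\setminus K$. Fuglede's existence theorem \cite[Theorem~4.1]{F1} provides an inner capacitary measure for each tail. These measures are shown to form a second strong Cauchy net, which tends to zero by a second use of perfectness. Their potentials are then integrated against the minimizing measures, and a double limit is taken. A related statement about tails, that a quasiclosed set of finite outer capacity is quasicompact, belongs to Fuglede's theory of capacity as a functional \cite{F2}.

We replace this argument by Lemma~\ref{key}, whose proof uses only definition \eqref{cap}, the sign of the kernel and lower semicontinuity. No capacitary measure and no exceptional set enters the existence proof. The capacitary measure is instead obtained afterwards, as the case $f=0$. The necessity part of Theorem~\ref{th3}, proved in \cite{Z} by following the solutions and their balayage representations along $K\uparrow A$, is reduced to one explicit family of competitors.

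Splitting a sequence by a cut-off function is a device familiar from Lions' concentration--compactness method \cite{Li}, and Lemma~\ref{key} is in the spirit of the Brezis--Lieb lemma \cite{BL}. We do not know of an earlier use of it in this problem. The first variation argument in Lemma~\ref{char} is classical (see \cite{O,Ze,Zc}), as are the arguments of Section~\ref{sec-lem} (see \cite{F1,Zb,Zp}). The verification of the formula for $\lambda_{A,f}$ follows \cite{Z}. All of these are written out, so that no result of \cite{Z} is assumed.

Section~\ref{sec-facts} lists the basic facts we use. Section~\ref{sec-prel} contains the two lemmas behind Theorem~\ref{th1}, and Section~\ref{sec-proofs} the proofs of the theorems.

\section{Basic facts on potentials on locally compact spaces}\label{sec-facts}

Integration is understood as in Bourbaki \cite{B}. From potential theory we take only the following elementary facts, for which see \cite[Sections~1.1, 2.1, 2.2, 3.1]{F1}.
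\begin{itemize}
\item[(P1)] (\emph{Principle of descent.}) The maps $\mu\mapsto I(\mu)$ and $\mu\mapsto\int g\,d\mu$, where $g\in\Phi(X)$, are vaguely l.s.c.\ on $\mathfrak M^+$. The potential of a positive measure is l.s.c.\ on $X$.
\item[(P2)] $\E=\E^+-\E^+$, and a positive measure dominated by an element of $\E^+$ lies in $\E^+$. For $\mu\in\E$ and $\nu\in\E^+$, the potential $U^\mu$ is $\nu$-integrable and $\int U^\mu\,d\nu=\langle\mu,\nu\rangle$.
\end{itemize}

\begin{lemma}\label{ne}
Let $A\subset X$ be arbitrary and $N\subset X$ Borel. Then $\capi(A\cap N)=0$ if and only if $N$ is locally $\mu$-negligible for every $\mu\in\E^+(A)$.
\end{lemma}

\begin{proof}
By \eqref{cap}, $\capi(A\cap N)>0$ means that some $\nu\in\bE^+(A\cap N)$ exists. Such a $\nu$ lies in $\E^+(A)$ and charges $N$. Conversely, if $\mu\in\E^+(A)$ charges a compact $K\subset N$, then $\mu|_K/\mu(K)$ is such a $\nu$.
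\end{proof}

We use three consequences without further comment.
\begin{itemize}
\item Finitely many relations between Borel functions, each valid n.e.\ on $A$, hold simultaneously n.e.\ on $A$.
\item By (P2), the potential of a measure in $\E$ is defined and finite n.e.\ on $X$. So the values given to $f$ where $U^\vartheta$ is not finite are irrelevant.
\item If $\mu\in\E^+(A)$, an inequality between $\mu$-integrable Borel functions that holds n.e.\ on $A$ also holds $\mu$-a.e. Indeed, integrable functions vanish off a $\mu$-$\sigma$-finite set, and a locally negligible subset of such a set is negligible.
\end{itemize}

\section{Preliminary results on Problem~\ref{pr}}\label{sec-prel}

\subsection{The energy of the escaping mass}
The following refinement of the principle of descent is the key to the paper.

\begin{lemma}\label{key}
Let $A\subset X$ be arbitrary. If a sequence $(\mu_j)\subset\bE^+(A)$ converges vaguely to $\xi$, then $\xi(X)\leqslant1$ and
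\begin{equation}\label{loss}
I(\xi)+w(A)\bigl(1-\xi(X)\bigr)^2\leqslant\liminf_{j\to\infty}I(\mu_j).
\end{equation}
\end{lemma}

\begin{proof}
If $X$ is compact, then $1\in C_0(X)$, so $\xi(X)=1$ and \eqref{loss} is (P1). Otherwise $\kappa\geqslant0$. Fix $\varphi\in C_0(X)$ with $0\leqslant\varphi\leqslant1$, and split $\mu_j$ into $\varphi\mu_j$ and $(1-\varphi)\mu_j$. The mutual energy of the two parts is nonnegative. The second part lies in $\E^+(A)$ and has mass $1-\mu_j(\varphi)$. Hence, by the definition of $w(A)$,
\[
I(\mu_j)\geqslant I(\varphi\mu_j)+I\bigl((1-\varphi)\mu_j\bigr)\geqslant I(\varphi\mu_j)+w(A)\bigl(1-\mu_j(\varphi)\bigr)^2.
\]
Since $\mu_j(\varphi)\to\xi(\varphi)$ and $\varphi\mu_j\to\varphi\xi$ vaguely, we get $\xi(\varphi)\leqslant1$ and, by (P1),
\[
\liminf_{j\to\infty}I(\mu_j)\geqslant I(\varphi\xi)+w(A)\bigl(1-\xi(\varphi)\bigr)^2.
\]
Now let $\varphi$ increase through the directed set of all such functions. Then $\xi(\varphi)\uparrow\xi(X)$. Also $\varphi\xi\to\xi$ vaguely, because $\varphi$ is eventually $1$ on any given compact set. Applying (P1) again gives \eqref{loss}.
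\end{proof}

\subsection{Characteristic properties of the solution}
The next lemma needs neither $(H_3)$ nor finite capacity.

\begin{lemma}\label{char}
For admissible $\mu$, each of \eqref{ch1} and \eqref{ch2} is equivalent to $I_f(\mu)=w_f(A)$. When these hold, $U^\mu_f=\int U^\mu_f\,d\mu$ $\mu$-a.e., and
\begin{equation}\label{stab}
\|\nu-\mu\|^2\leqslant I_f(\nu)-I_f(\mu)\quad\text{for all admissible }\nu.
\end{equation}
In particular, Problem~\ref{pr} has at most one solution.
\end{lemma}

\begin{proof}
Put $c:=\int U^\mu_f\,d\mu=I_f(\mu)-\int f\,d\mu$. For admissible $\nu$ and $0<t\leqslant1$,
\begin{equation}\label{var}
I_f\bigl((1-t)\mu+t\nu\bigr)-I_f(\mu)=2t\Bigl(\int U^\mu_f\,d\nu-c\Bigr)+t^2\|\nu-\mu\|^2.
\end{equation}
If \eqref{ch1} holds, integrate it against $\nu$ and take $t=1$ in \eqref{var}. This gives \eqref{stab}, so $\mu$ is a solution.

Suppose \eqref{ch1} fails. Then some $\nu\in\bE^+(A)$ has $U^\mu_f<c$ $\nu$-a.e. Thus $\psi$, which is bounded below, is majorized $\nu$-a.e.\ by the $\nu$-integrable function $c-U^{\mu+\vartheta}$, and so $\nu$ is admissible. The right side of \eqref{var} is then negative for small $t$, so $\mu$ is not a solution.

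If $\mu$ is a solution, \eqref{ch1} gives $U^\mu_f\geqslant c$ $\mu$-a.e. As $c$ is the $\mu$-mean of $U^\mu_f$, equality holds $\mu$-a.e., and \eqref{ch2} follows. Conversely, integrating \eqref{ch2} against $\mu$ gives $I_f(\mu)\leqslant w_f(A)$.
\end{proof}

\section{Proofs of the main results}\label{sec-proofs}

\subsection{Proof of Theorem~\ref{th1}}
Choose admissible $\mu_j$ with $I_f(\mu_j)\to w_f(A)$. Since $(\mu_j+\mu_k)/2$ is admissible, the parallelogram identity gives
\[
\|\mu_j-\mu_k\|^2\leqslant2I_f(\mu_j)+2I_f(\mu_k)-4w_f(A)\to0\quad\text{as }j,k\to\infty.
\]
By $(H_1)$ and $(H_3)$, $\mu_j$ converges strongly and vaguely to some $\xi\in\E^+(A)$. In particular $I(\mu_j)\to I(\xi)<\infty$, so \eqref{loss} becomes
\[
w(A)\bigl(1-\xi(X)\bigr)^2\leqslant0.
\]
Finite capacity means $w(A)>0$. Hence $\xi(X)=1$.

On the right of \eqref{If}, the norm term is strongly continuous and the integral of $\psi$ is vaguely l.s.c. Therefore $\psi$ is $\xi$-integrable and $I_f(\xi)\leqslant w_f(A)$, so $\xi$ solves Problem~\ref{pr}. Uniqueness and the characterizations are given by Lemma~\ref{char}.\qed

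\subsection{Proof of Theorem~\ref{th2}}\label{sec-conv}
We first note that Theorem~\ref{th1} applies to every compact $K\subset X$ with $w_f(K)<\infty$. A vague limit of unit measures on $K$ is again a unit measure on $K$, and a vague limit of positive measures on $K$ is supported by $K$. As strong limits are vague limits, the first fact excludes $w(K)=0$ and the second gives $(H_3)$ for $K$.

Write $\lambda:=\lambda_{A,f}$. As $K\uparrow A$, we have $\lambda(K)\uparrow1$. Since $f$ is $\lambda$-integrable and $\kappa$ is $(\lambda\otimes\lambda)$-integrable, the measures $\nu_K:=\lambda|_K/\lambda(K)\in\bE^+_f(K)$ satisfy $I_f(\nu_K)\to I_f(\lambda)$. So $\lambda_{K,f}$ exists for large $K$, and by \eqref{stab},
\[
\|\lambda_{K,f}-\lambda\|^2\leqslant w_f(K)-w_f(A)\leqslant I_f(\nu_K)-I_f(\lambda)\to0.
\]
Thus $\lambda_{K,f}\to\lambda$ strongly, hence vaguely, and $w_f(K)\to w_f(A)$. The last expression in \eqref{c} now gives $c_{K,f}\to c_{A,f}$.\qed

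\subsection{Lemmas on capacitary measures and balayage}\label{sec-lem}
From here on, assume $(H_4)$. If $\omega,\mu\in\E^+$ and $U^\omega\leqslant U^\mu$ $\omega$-a.e., then $\langle\mu-\omega,\omega\rangle\geqslant0$, that is,
\begin{equation}\label{pyth}
\|\omega\|^2+\|\mu-\omega\|^2\leqslant\|\mu\|^2.
\end{equation}

\begin{lemma}\label{gam}
If $(H_3)$ holds and $0<\capi(A)<\infty$, then $\gamma_A$ exists and equals $\capi(A)\lambda_{A,0}$. Moreover, $U^{\gamma_A}\leqslant1$ on $X$, with equality n.e.\ on $A$.
\end{lemma}

\begin{proof}
Put $\gamma:=\capi(A)\lambda_{A,0}$. By Theorem~\ref{th1} with $f=0$, we have $U^\gamma\geqslant1$ n.e.\ on $A$ and $U^\gamma=1$ $\gamma$-a.e. If $\nu\in\E^+$ and $U^\nu\geqslant1$ n.e.\ on $A$, then $U^\gamma\leqslant U^\nu$ $\gamma$-a.e. So \eqref{pyth} shows that $\gamma=\gamma_A$. The open set $\{U^\gamma>1\}$ is $\gamma$-negligible and therefore misses the support of $\gamma$. By Frostman's principle it is empty.
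\end{proof}

\begin{lemma}\label{mass}
If $\omega,\mu\in\E^+$ and $U^\omega\leqslant U^\mu$ $\omega$-a.e., then $U^\omega\leqslant U^\mu$ on $X$ and $\omega(X)\leqslant\mu(X)$.
\end{lemma}

\begin{proof}
The first assertion is the domination principle. For the second, take a compact $K$ with $\omega(K)>0$, choosing $K=X$ if $X$ is compact. Lemma~\ref{gam} applies to $K$ (see Section~\ref{sec-conv}), and $U^{\gamma_K}\geqslant0$ off $K$. Hence
\[
\omega(K)\leqslant\int U^{\gamma_K}d\omega=\int U^\omega d\gamma_K\leqslant\int U^\mu d\gamma_K=\int U^{\gamma_K}d\mu\leqslant\mu(X).
\]
Take the supremum over $K$.
\end{proof}

\begin{lemma}\label{bal}
If $(H_3)$ holds and $\zeta\in\E^+$, then $\zeta^A$ exists, $U^{\zeta^A}=U^\zeta$ n.e.\ on $A$, and $\zeta^A(X)\leqslant\zeta(X)$.
\end{lemma}

\begin{proof}
The convex cone $\E^+(A)$ is complete. By the projection theorem, it has a unique point $\beta=\zeta^A$ nearest to $\zeta$, and
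\[
\langle\beta-\zeta,\nu\rangle\geqslant0\quad\text{for all }\nu\in\E^+(A),\qquad\langle\beta-\zeta,\beta\rangle=0.
\]
By the first relation, no $\nu\in\bE^+(A)$ is concentrated on $\{U^\beta<U^\zeta\}$. So $U^\beta\geqslant U^\zeta$ n.e.\ on $A$, hence $\beta$-a.e., and the second relation forces equality $\beta$-a.e. Lemma~\ref{mass} now gives $U^\beta\leqslant U^\zeta$ on $X$ and $\beta(X)\leqslant\zeta(X)$.
\end{proof}

\subsection{Proof of Theorem~\ref{th3}}
Put $\beta:=\zeta^A$ and $m:=\beta(X)$. By Lemma~\ref{bal}, $m\leqslant1$ and $U^\beta_f=0$ n.e.\ on $A$. Every $\mu\in\bE^+(A)$ is admissible and satisfies $\langle\zeta,\mu\rangle=\langle\beta,\mu\rangle$, so that
\[
I_f(\mu)=\|\mu-\beta\|^2-\|\beta\|^2.
\]
Thus a solution is the same thing as a point of $\bE^+(A)$ nearest to $\beta$.

\smallskip
\emph{Step 1: solvability.}
Suppose $\capi(A)=\infty$, so that $\bE^+(A)$ contains measures $\nu$ of arbitrarily small norm. The admissible measures $\beta+(1-m)\nu$ then come arbitrarily close to $\beta$. Hence a solution exists if and only if $\beta$ itself is admissible, that is, $m=1$. In that case $\lambda_{A,f}=\beta$ and $\eta=0$.

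Suppose $\capi(A)<\infty$. By Lemma~\ref{gam}, the measure $\beta+\eta\gamma_A\in\E^+(A)$ has mass $m+\eta\capi(A)=1$, and its weighted potential equals $\eta$ n.e.\ on $A$. It therefore satisfies \eqref{ch1}, and is the solution.

In both cases the solution $\lambda$ has $U^\lambda_f=\eta$ n.e.\ on $A$. Integrating against $\lambda$ gives $c_{A,f}=\eta$.

\smallskip
\emph{Step 2: the characterizations.}
By Step~1, $\lambda\in\Lambda$ and $\lambda$ has property (iii). Any $\mu\in\Lambda$ satisfies $U^\lambda\leqslant U^\mu$ n.e.\ on $A$, hence $\lambda$-a.e. So \eqref{pyth} gives (i), uniqueness included, and Lemma~\ref{mass} gives (ii) and the minimality of the total mass.

If a measure $\mu$ has property (ii) or (iii), then $\mu\in\Lambda$ and $U^\mu\leqslant U^\lambda$ $\mu$-a.e. Thus $\|\mu\|\leqslant\|\lambda\|$ by \eqref{pyth}, and $\mu=\lambda$ by (i).

\smallskip
\emph{Step 3: the constants.}
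For compact $K\subset A$ of positive capacity, Step~1 gives
\[
c_{K,f}=\bigl(1-\zeta^K(X)\bigr)\,w(K).
\]
If $K\subset K'$, then $U^{\zeta^K}=U^\zeta=U^{\zeta^{K'}}$ n.e.\ on $K$, so $\zeta^K(X)\leqslant\zeta^{K'}(X)$ by Lemma~\ref{mass}. Both factors above are therefore nonnegative and decrease as $K$ grows. So $c_{K,f}$ decreases, and its limit is $c_{A,f}$ by Theorem~\ref{th2}.\qed

\end{document}
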